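\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{{\bar\sigma}}

\title[The Erd\H os--S\'ark\"ozy conjecture]{A Random Algebraic Counterexample to the Erd\H os--S\'ark\"ozy Conjecture on Additive Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For sets $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$ of positive integers, let $r_{A,B}(n)$ count the solutions of $n=a+b$ with $a\in A$ and $b\in B$. Suppose that $r_{A,B}(n)\ge1$ for all large $n$.
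\begin{itemize}
\item Erd\H os and Tur\'an conjectured that $r_{A,B}$ is unbounded if $A=B$, or equivalently, if $a_n-b_n=O(1)$.
\item Erd\H os and S\'ark\"ozy conjectured that $r_{A,B}$ is unbounded as soon as $a_n/b_n\to1$.
\end{itemize}
We disprove the second conjecture in a strong form. For every $\eps>0$, we construct such a pair in which $r_{A,B}$ is bounded and $|a_n-b_n|\le n^{\eps}$ for all large $n$.

The construction uses random polynomials, as do the panchromatic graphs of Bukh, Karthik and Narayanan. The digits of our integers lie on lines and conics, some of which are translated by random polynomials. Degree bounds control the sums of integers of similar size, and the randomness controls all other sums.
\end{abstract}

\maketitle

\section{Introduction}

Additive bases with few representations are among the oldest products of the probabilistic method. They also show its usual cost, since a union bound over all integers loses a logarithm. Algebraic constructions avoid this loss, but they live in finite groups and are hard to join across infinitely many scales. We combine the two approaches to build an object that we call a panchromatic basis, and we use it to disprove a conjecture of Erd\H os and S\'ark\"ozy. We begin with the history of the problem.

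A set $A\subset\N$ is a \emph{basis} if $r_{A,A}(n)\ge1$ for all large $n$. Erd\H os and Tur\'an~\cite{ET} conjectured in 1941 that $r_{A,A}$ is unbounded for every basis. Erd\H os~\cite{E} showed by a random construction that it can be $O(\log n)$.

For two unrelated sets, the corresponding statement is false. If $A$ consists of the sums of distinct powers of $4$, including $0$, and $B=\{2a:a\in A\}$, then every nonnegative integer has exactly one representation~\cite{Moser}. Here the two sequences differ by a factor of two. Erd\H os and S\'ark\"ozy conjectured that no example with bounded $r_{A,B}$ exists once $a_n/b_n\to1$; see~\cite{Fav} and~\cite[Problem~1145]{Bloom}. Their conjecture implies that of Erd\H os and Tur\'an, and to our knowledge it has remained open.

At a single scale, the problem is well understood. Ruzsa~\cite{R90} used three parabolas over a finite field to construct bases of cyclic groups with boundedly many representations; see~\cite{Chen,DSZ} for work on the constant. Jain, Pham, Sawhney and Zakharov~\cite{JPSZ} used these bases as digit sets to obtain an explicit basis of $\N$ with $n^{o(1)}$ representations. Two things prevent such a construction from giving a bounded count. Every digit costs a constant factor, and the smaller summand of $n$ may come from any of about $\log n$ scales.

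Our way around these obstacles shares one tool with the work of Bukh, Karthik and Narayanan~\cite{BKN} in hardness of approximation. Building on~\cite{Bukh}, they used random polynomials to construct \emph{panchromatic graphs}, in which tuples that use every colour behave differently from tuples that repeat a colour. Their polynomials are random enough for moment estimates, while B\'ezout's theorem caps the counts that would otherwise have long tails. Our construction has a similar combination, with $A$ and $B$ as the colour classes.

\subsection{Our Contributions}
We first describe the object that we construct, then its application, and then what the application says about the Erd\H os--Tur\'an conjecture.

\subsubsection{Construction of Panchromatic Bases}
Informally, a \emph{panchromatic basis} consists of two sets of integers, thought of as colour classes, with three properties. Every large integer is a sum of two elements of different colours. No integer has more than a constant number of such representations. Finally, the two colours occur about equally often in short intervals.

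\begin{theorem}[Informal version of Theorem~\ref{thm:basis}]
For every $\eps>0$, there is a panchromatic basis whose colours are balanced, near $x$, on intervals of length at most $x^{\eps}$.
\end{theorem}

Each colour class has about $\sqrt x$ elements up to $x$, so these intervals are far shorter than the average gap between elements. In other words, the two classes must occupy the same positions up to an error of $x^\eps$.

\subsubsection{Application to Additive Complements}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1/10$, there are sets $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$ of positive integers such that, for all sufficiently large $n$,
\[
1\le r_{A,B}(n)\le \exp\bigl(O(\eps^{-1}\log\eps^{-1})\bigr)
\qquad\text{and}\qquad |a_n-b_n|\le n^{\eps}.
\]
In particular, the Erd\H os--S\'ark\"ozy conjecture is false.
\end{theorem}

\subsubsection{Bigger Picture: Stability}
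We do not settle the Erd\H os--Tur\'an conjecture. By Proposition~\ref{prop:equiv}, it says exactly that $n^\eps$ cannot be replaced by a constant in Theorem~\ref{thm:main}. Our result shows that any proof of it must break down when the elements of one copy of $A$ are allowed to move by $n^\eps$.

The Erd\H os--Fuchs theorem~\cite{EF} behaves quite differently. S\'ark\"ozy~\cite{S} showed that it extends to two sequences with $a_n-b_n=o(a_n^{1/2}/\log a_n)$, a range that includes our examples.

\subsection{Our Techniques}
We write integers in a mixed radix whose digits grow rapidly in length. Each base is a power of $2$ times a power of $3$, so a digit can be viewed as a point in a plane. The set of elements of a given scale is defined by conditions of four kinds, listed from the least significant digit upwards.
\begin{enumerate}
\item The lowest digits lie on a horizontal line for one colour and on a vertical line for the other. Two such lines meet exactly once, so we can afford unboundedly many of these digits.
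\item One digit serves as a \emph{clock}. Its value in a sum reveals the scale of the smaller summand, provided that the two scales are close.
\item A bounded number of digits lie on Ruzsa's parabolas. They make up all but an $O(\eps)$-fraction of the length of the integer, and the conditions on them are the same for both colours.
\item The top five digits again lie on lines, but these are translated by random polynomials in the lower digits.
\end{enumerate}
As the scale increases, each digit passes through these roles in reverse order. Parabolas meet both kinds of line in boundedly many points, which is what makes the changes of role possible.

As in the proof of the threshold graph theorem of~\cite{BKN}, the random polynomials give both an upper and a lower estimate. They cap the number of representations in which one summand is much smaller than the other. A moment computation also shows that they equidistribute the top digits, which hides the difference between the colours. We use only the bounded independence of their values, and we do not need the Lang--Weil estimate. Recording the scale of an element in its digits is a device familiar from Ruzsa's infinite Sidon set~\cite{R98}. The point of our clock is that it does this while every sum remains covered.

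\subsection{Organization of Paper}
Section~\ref{sec:prelim} fixes notation and states the conjectures. Section~\ref{sec:def} defines panchromatic bases. Section~\ref{sec:tools} develops our tools, and Section~\ref{sec:cons} contains the construction. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:app} and list some questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\N=\{1,2,\dots\}$ and $\Z_m=\Z/m\Z$. Intervals are intervals of integers, and $x\bmod m$ is the least nonnegative residue. A \emph{colour} is an element $\sigma\in\{1,2\}$, and $\bs=3-\sigma$ is the other colour. A superscript $\sigma$ or $\bs$ is always a colour, never an exponent. Constants implied by $O(\cdot)$ are absolute unless a subscript indicates otherwise.

\subsection{The Conjectures}
\begin{conjecture}[Erd\H os--Tur\'an]\label{conj:ET}
If $A\subset\N$ and $r_{A,A}(n)\ge1$ for all large $n$, then $r_{A,A}$ is unbounded.
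\end{conjecture}

\begin{conjecture}[Erd\H os--S\'ark\"ozy]\label{conj:ES}
If $A,B\subset\N$ satisfy $a_n/b_n\to1$, and $r_{A,B}(n)\ge1$ for all large $n$, then $r_{A,B}$ is unbounded.
\end{conjecture}

\begin{proposition}\label{prop:equiv}
Conjecture~\ref{conj:ET} is equivalent to the case $\sup_n|a_n-b_n|<\infty$ of Conjecture~\ref{conj:ES}.
\end{proposition}
\begin{proof}
One direction follows by taking $A=B$. For the other, suppose that $|a_n-b_n|\le h$ for all $n$ and that $A,B$ violate Conjecture~\ref{conj:ES}. Both $r_{A,A}(n)$ and $r_{B,B}(n)$ are at most $\sum_{|m-n|\le h}r_{A,B}(m)$. Hence $A\cup B$ violates Conjecture~\ref{conj:ET}.
\end{proof}

\section{Panchromatic Bases: Definitions and Results}\label{sec:def}

\begin{definition}
A \emph{$(C,\kappa,\eta)$-panchromatic basis} is a pair of sets $U^{(1)},U^{(2)}\subset\N$ with the following properties.
\begin{description}
\item[Completeness] Every sufficiently large integer lies in $U^{(1)}+U^{(2)}$.
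\item[Soundness] We have $r_{U^{(1)},U^{(2)}}(n)\le C$ for all $n$.
\item[Balance] There is a partition of $\N$ into intervals $I$, each satisfying $|I|\le(\min I)^\eta$ and $|U^\sigma\cap I|\le\kappa|U^\bs\cap I|$ for both colours $\sigma$.
\end{description}
\end{definition}

\begin{theorem}\label{thm:basis}
There is an absolute constant $\kappa\in\N$ such that, for every $0<\eps\le1/10$, there is a $(C,\kappa,\eps/3)$-panchromatic basis with $C=\exp(O(\eps^{-1}\log\eps^{-1}))$.
\end{theorem}

\section{Random Polynomials, Curves and Clocks}\label{sec:tools}

\subsection{Random Polynomials}
The first two lemmas are standard; compare~\cite{Bukh,BKN} for the first and~\cite{BR} for the second.

\begin{lemma}\label{lem:indep}
Let $F$ be a uniformly random polynomial of degree less than $t$ in $\F_q[X_1,\dots,X_k]$. Its values at any $t$ distinct points of $\F_q^k$ are independent and uniform.
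\end{lemma}
\begin{proof}
For each of the points, some product of $t-1$ affine functions vanishes at all the other points but not at that one. Evaluation at the $t$ points is therefore a surjective linear map onto $\F_q^t$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $t$ be even, and let $Z$ be a sum of $t$-wise independent indicator variables with $\mathbb E Z=\mu\ge1$. Then $\pr(|Z-\mu|>\mu/2)\le(2t)^t\mu^{-t/2}$.
\end{lemma}
\begin{proof}
Write $Z-\mu=\sum_iY_i$, where the $Y_i$ are the centred indicators, and expand $\mathbb E(Z-\mu)^t$. Terms in which some index appears exactly once vanish. Group the other terms by the partition of the $t$ positions into equal indices. Since $|Y_i|\le1$, a partition with $r\le t/2$ parts contributes at most $(\sum_i\mathbb EY_i^2)^r\le\mu^{t/2}$. There are at most $t^t$ partitions, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Curves}
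The next lemma is Ruzsa's construction~\cite{R90}, with parabolas normalised as in~\cite{CRV}. We give the proof because we also need to bound the intersections with lines.

\begin{lemma}\label{lem:curves}
There is an absolute constant $C_0$ with the following property. If $P,Q\ge11$ are coprime and $1/3\le P/Q\le3$, then there is a set $\Gamma\subset\Z_{PQ}$ such that
\begin{enumerate}
\item every element of $\Z_{PQ}$ has between $1$ and $C_0$ representations in $\Gamma+\Gamma$;
\item every residue class modulo $P$, and every residue class modulo $Q$, contains at most $C_0$ elements of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a prime $p$ between $\max(P,Q)$ and $2\max(P,Q)$. As $p\ge11$, there is a nonsquare $\nu\in\F_p$ outside $\{-1,-3,-1/3\}$. Set
\[
\Lambda=\Bigl\{\frac12,\ \frac{\nu}{1+\nu},\ \frac1{1+\nu}\Bigr\},
\qquad
\Pi=\{(x,x^2/\lambda):x\in\F_p,\ \lambda\in\Lambda\}.
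\]
For $\lambda,\lambda'\in\Lambda$ we have $\lambda+\lambda'\ne0$, so the equation $x^2/\lambda+(u-x)^2/\lambda'=v$ has at most two solutions $x$. Thus every point has at most $18$ representations in $\Pi+\Pi$. Also, every horizontal or vertical line contains at most $6$ points of $\Pi$.

If $\lambda+\lambda'=1$, the substitution $x=\lambda u+w$ turns the equation into $w^2=\lambda\lambda'(v-u^2)$. The product $\lambda\lambda'$ can be the square $1/4$ or the nonsquare $\nu/(1+\nu)^2$. Hence $\Pi+\Pi=\F_p^2$.

Let $\Pi'$ be the set of points of $[-p,p)^2$ that reduce into $\Pi$ modulo $p$. Two points of $[0,p)^2$ whose sum is congruent to $y\in[0,p)^2$ have their sum in $y+\{0,p\}^2$, so $\Pi'+\Pi'\supset[0,p)^2$. Let $\Gamma$ be the image of $\Pi'$ in $\Z_P\times\Z_Q\cong\Z_{PQ}$. Then $\Gamma+\Gamma=\Z_{PQ}$. Each residue modulo $P$ or $Q$ has $O(1)$ representatives in $[-2p,2p)$, which gives both upper bounds.
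\end{proof}

\subsection{Clocks}\label{sec:clock}
For each colour $\sigma$, suppose that we are given two chains of divisors
\[
1=g^\sigma_0\mid g^\sigma_1\mid\dots\mid g^\sigma_K,
\qquad
1=p^\sigma_0\mid p^\sigma_1\mid\dots\mid p^\sigma_K.
\]
We assume that these are powers of $2$ for $\sigma=1$ and powers of $3$ for $\sigma=2$, and that
\begin{equation}\label{eq:chain}
2\le g^\bs_{j+1}/g^\bs_j\le p^\sigma_{j+1}/p^\sigma_j\le R
\qquad(0\le j<K,\ \sigma=1,2).
\end{equation}
Put $G=g^\sigma_Kg^\bs_K$ and $m_j=p^\sigma_jp^\bs_j$. The \emph{clock sets} are
\begin{align*}
T^\sigma_j&=\{z\in\Z_G:\ g^\sigma_j\mid z,\ \ g^\bs_j\le(z\bmod g^\bs_K)<2g^\bs_j\}\qquad(0\le j<K),\\
T^\sigma_K&=\{z\in\Z_G:\ g^\sigma_K\mid z\}.
\end{align*}
By the Chinese remainder theorem, for $j<K$ we have
\begin{equation}\label{eq:tile}
T^\sigma_j+T^\bs_j=\Z_G
\qquad\text{and}\qquad
|T^\sigma_j|=g^\sigma_Kg^\bs_j/g^\sigma_j.
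\end{equation}

Write $z\bmod g^\bs_K=\sum_{i<K}d_ig^\bs_i$ with $0\le d_i<g^\bs_{i+1}/g^\bs_i$, and define $\varphi^\sigma(z)=\sum_{i<K}d_ip^\sigma_i$. By~\eqref{eq:chain}, the $d_i$ are also valid digits for the chain $(p^\sigma_i)$. Thus for $0\le j\le K$,
\begin{equation}\label{eq:iso}
z\equiv z'\pmod{g^\bs_j}
\iff
\varphi^\sigma(z)\equiv\varphi^\sigma(z')\pmod{p^\sigma_j}.
\end{equation}
In both cases $j<K$ and $j=K$, the definition of $T^\sigma_j$ now gives
\begin{equation}\label{eq:read}
\text{for }z\in T^\sigma_j,\text{ the value }\varphi^\sigma(z)\bmod p^\sigma_j\text{ determines }z\bmod g^\bs_K.
\end{equation}

In the following lemma, it is important that $i$ is one of the unknowns.

\begin{lemma}\label{lem:clock}
Fix $\sigma$, an index $0\le j\le K$, and integers $w,w',c,c'$. There are at most $6R^2$ tuples $(i,z,z',u,u')$ with
\[
0\le i\le\min(j,K-1),\quad z\in T^\sigma_j,\quad z'\in T^\bs_i,\quad u\in\Z_{m_K},\quad u'\in[m_i,3m_{i+1})
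\]
that satisfy
\begin{align*}
z+z'&\equiv w\pmod G, & u&\equiv\varphi^\sigma(z)+c\pmod{p^\sigma_j},\\
u+u'&\equiv w'\pmod{m_K}, & u'&\equiv\varphi^\bs(z')+c'\pmod{p^\bs_i}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\beta=z'\bmod g^\sigma_K$. Then $\beta\in[g^\sigma_i,2g^\sigma_i)$, and $\beta\equiv w\pmod{g^\sigma_j}$ because $g^\sigma_j\mid z$. If $i<j$, then $\beta<g^\sigma_j$, so $\beta=w\bmod g^\sigma_j$. This determines $i$, as the intervals $[g^\sigma_i,2g^\sigma_i)$ are disjoint. If $i=j$, there is again just one possible $\beta$. So there are at most two choices for $(i,\beta)$; fix one.

The value $\beta$ determines $\varphi^\bs(z')$, and hence $u'$ modulo $p^\bs_i$. Next, $g^\bs_i\mid z'$ gives $z\equiv w\pmod{g^\bs_i}$. By~\eqref{eq:iso}, this determines $\varphi^\sigma(z)$ modulo $p^\sigma_i$, and hence $u$ and $u'$ modulo $p^\sigma_i$. We now know $u'$ modulo $m_i$, which leaves at most $3m_{i+1}/m_i\le3R^2$ choices.

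Each choice determines $u$, and then $z$ modulo $g^\bs_K$ by~\eqref{eq:read}. Since $z\equiv w-\beta\pmod{g^\sigma_K}$, both $z$ and $z'$ are determined.
\end{proof}

\section{Construction of Panchromatic Bases}\label{sec:cons}

In this section we prove Theorem~\ref{thm:basis}. We fix $\eps$ throughout, and $o(1)$ terms refer to the limit in which the index of a digit tends to infinity.

\subsection{The Construction}
Set
\[
\delta=\eps/100,\qquad D=\lceil20/\eps\rceil,\qquad R=2^{D+2},\qquad t=2\lceil5/\delta\rceil,\qquad k=\lceil3/\delta\rceil.
\]
Let $L$ be the least integer for which $\gamma=(1+\delta)^{-L}$ is at most $\eps/4$. Then $\gamma>\eps/5$, $L\ge10$ and $L=O(\eps^{-1}\log\eps^{-1})$.

\subsubsection*{The radix}
For $s\ge0$, let $K_s=\lceil(1+\delta)^s\rceil$ and $W_s=2^{DK_s}$. For $\sigma=1$, put $P^\sigma_s=W_s$. For $\sigma=2$, define powers $P^\sigma_s$ of $3$ by requiring that $\prod_{r\le s}P^\sigma_r$ be the largest power of $3$ not exceeding $\prod_{r\le s}W_r$. Then for every interval $J$ of indices,
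\begin{equation}\label{eq:ratio}
\frac13<\prod_{s\in J}\frac{P^\sigma_s}{P^\bs_s}<3.
\end{equation}
Digit $s$ has base $M_s=P^\sigma_sP^\bs_s$ and place value $N_s=M_0\cdots M_{s-1}$. For each fixed integer $i$,
\begin{equation}\label{eq:size}
P^\sigma_{e-i}=W_e^{(1+\delta)^{-i}+o(1)},
\qquad
\prod_{s<e-i}P^\sigma_s=W_e^{(1+\delta)^{-i}/\delta+o(1)}.
\end{equation}
Let $\Gamma_s\subset\Z_{M_s}$ be given by Lemma~\ref{lem:curves} for the two factors of $M_s$.

\subsubsection*{The clocks}
For $s\ge L$ and $0\le j\le K_s$, let $p^\sigma_{s,j}$ be the largest divisor of $P^\sigma_s$ not exceeding $(P^\sigma_s)^{j/K_s}$. Similarly, let $g^\sigma_{s,j}$ be the largest divisor of $P^\sigma_{s-L}$ not exceeding $(P^\sigma_{s-L})^{j/K_s}$. Up to a factor of $3$, consecutive ratios in these chains are $2^{D+o(1)}$ and $2^{D\gamma+o(1)}$ respectively. Since $4<D\gamma\le D/40$, condition~\eqref{eq:chain} holds for large $s$.

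Section~\ref{sec:clock} then supplies numbers $m_{s,j}$, sets $T^\sigma_{s,j}\subset\Z_{M_{s-L}}$ and maps $\varphi^\sigma_s$ on $\Z_{M_{s-L}}$. Note that $m_{s,0}=1$ and $m_{s,K_s}=M_s$.

\subsubsection*{The scales}
Let $e_0$ be sufficiently large in terms of $\eps$. A \emph{scale} is a pair $(e,j)$ with $e\ge e_0$ and $0\le j<K_e$. We order the scales lexicographically. Put $X_{e,j}=m_{e,j}N_e$, so that $X_{e,K_e}=X_{e+1,0}$ and $X_{e,j+1}\ge4X_{e,j}$. The \emph{range} of $(e,j)$ is $[X_{e,j},3X_{e,j+1})$. Every integer lies in at most two ranges.

At scale $(e,j)$, we write an integer as $x=\sum_{s\le e}x_sN_s$, where $0\le x_s<M_s$ for $s<e$ and $x_e=\lfloor x/N_e\rfloor$. We put $x_s=0$ for $s>e$. If $x$ is in the range, then $x_e\in[m_{e,j},3m_{e,j+1})$ and $x<3N_{e+1}$.

\subsubsection*{The polynomials}
For $e\ge e_0$ and $e-4\le s\le e$, let
\[
J_{e,s}=
\begin{cases}
\{0,\dots,e-L-5\} & \text{if } s\in\{e-4,e-3,e\},\\
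\{0,\dots,e-5\}\setminus\{s-L\} & \text{if } s\in\{e-2,e-1\}.
\end{cases}
\]
For each $e$, $s$ and $\sigma$, independently choose a uniformly random polynomial of degree less than $t$ in $k$ variables over the field $\F$ of order $P^\sigma_s$. Fix a bijection between $\F$ and $\Z_{P^\sigma_s}$. By~\eqref{eq:size} we have $N_e\le|\F|^k$, so we may also fix an injection from strings of digits $(x_r)_{r\in J_{e,s}}$ into $\F^k$.

Evaluating the polynomial at this string defines $F^\sigma_{e,s}(x)\in\Z_{P^\sigma_s}$. We call the string the \emph{input} of $x$ to $F^\sigma_{e,s}$. By Lemma~\ref{lem:indep}, the values on distinct inputs are uniform and $t$-wise independent.

\subsubsection*{The sets}
Let $S^\sigma_{e,j}$ consist of the integers $x$ in the range of $(e,j)$ that satisfy the following conditions.
\begin{enumerate}
\item[(C1)] For $s<e-L$, we have $x_s\equiv0\pmod{P^\sigma_s}$.
\item[(C2)] We have $x_{e-L}\in T^\sigma_{e,j}$.
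\item[(C3)] For $e-L<s<e-4$, we have $x_s\in\Gamma_s$.
\item[(C4)] For $e-4\le s\le e$, we have $x_s\equiv\varphi^\sigma_s(x_{s-L})+F^\sigma_{e,s}(x)$, modulo $P^\sigma_s$ if $s<e$ and modulo $p^\sigma_{e,j}$ if $s=e$.
\end{enumerate}
The right side in (C4) depends only on the digits below $e-4$. Finally, let $U^\sigma$ be the union of the sets $S^\sigma_{e,j}$ over all scales.

\subsection{Completeness}
\begin{claim}\label{cl:cover}
For every choice of the polynomials, $S^\sigma_{e,j}+S^\bs_{e,j}\supset[3X_{e,j},3X_{e,j+1})$.
\end{claim}
\begin{proof}
Given $n$ in this interval, we choose the digits of $a\in S^\sigma_{e,j}$ and $b\in S^\bs_{e,j}$ in increasing order. At digit $s<e$, the earlier choices fix the carry, so $a_s+b_s$ must take a prescribed value modulo $M_s$. This can be arranged by the Chinese remainder theorem under (C1) and (C4), by~\eqref{eq:tile} under (C2), and by Lemma~\ref{lem:curves} under (C3).

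At the top digit we need $a_e+b_e=y$, where $3m_{e,j}-1\le y<3m_{e,j+1}$. Condition (C4) for $a$ and for $b$ then prescribes $a_e$ modulo $m_{e,j}$. Choose such an $a_e$ in $[m_{e,j},2m_{e,j})$. Then $b_e=y-a_e$ lies in $[m_{e,j},3m_{e,j+1})$, as required.
\end{proof}

These intervals cover all $n\ge3N_{e_0}$, which proves completeness.

\subsection{Soundness}
Consider a representation $n=a+b$ with $a\in S^\sigma_{e,j}$ and $b\in S^\bs_{f,i}$, where $(f,i)\le(e,j)$. Then $X_{e,j}\le n<6X_{e,j+1}$, so for a given $n$ there are at most six possibilities for $(\sigma,e,j)$.

We write $a$ and $b$ in digits at their respective scales. For $s\le e$, the carry
\[
c_s=\Bigl\lfloor N_s^{-1}\sum_{r<s}(a_r+b_r)N_r\Bigr\rfloor
\]
lies in $\{0,1,2,3\}$, since the digits of $b$ below $s$ contribute less than $3N_s$. Moreover,
\begin{equation}\label{eq:digit}
a_s+b_s+c_s\equiv\lfloor n/N_s\rfloor\pmod{M_s},
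\end{equation}
with equality for $s=e$.

Suppose that $c_s$ is known. We use two consequences of~\eqref{eq:digit} repeatedly.
\begin{enumerate}
\item[(L)] If $a_s$ is known modulo $P^\sigma_s$ and $b_s$ is known modulo $P^\bs_s$, and $s<f$, then $(a_s,b_s)$ is determined.
\item[(P)] Suppose that $s<f$, that one of $a_s,b_s$ lies in $\Gamma_s$, and that the other either lies in $\Gamma_s$ or is known modulo one of $P^\sigma_s,P^\bs_s$. Then there are at most $C_0$ choices for $(a_s,b_s)$.
\end{enumerate}

\begin{claim}[Nearby scales]\label{cl:near}
Fix any choice of the polynomials, and fix $n$, $\sigma$, $(e,j)$ and $f\in\{e-4,\dots,e\}$. The number of triples $(i,a,b)$ as above is at most $4^{L+5}C_0^L\cdot6R^2$.
\end{claim}
\begin{proof}
Fix the carries $c_s$ for $f-L\le s\le e$, in at most $4^{L+5}$ ways. We recover the digits in five steps.

\emph{Step 1: the digits $s<f-L$.} Both $a$ and $b$ satisfy (C1) here. Applying (L) in increasing order of $s$ determines these digits and their carries. Since $f-L>e-L-5$, we now know $F^\sigma_{e,s}(a)$ for $s\in\{e-4,e-3,e\}$, and $F^\bs_{f,s}(b)$ for $s\in\{f-4,f-3,f\}$.

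\emph{Step 2: the digits $f-L<s<f-4$.} Here $b_s\in\Gamma_s$. If $s\ne e-L$, then $a_s$ satisfies (C1) or (C3), so (P) applies.

If $s=e-L$, then $f<e$ and so $b_e=0$. Thus~\eqref{eq:digit} determines $a_e$. As $F^\sigma_{e,e}(a)$ is known, (C4) and~\eqref{eq:read} determine $a_{e-L}$ modulo $P^\bs_{e-L}$. So (P) applies to this digit too.

\emph{Step 3: the value $F^\sigma_{e,f}(a)$.} This is already known unless $f\in\{e-2,e-1\}$. In that case, the only digits of its input that remain unknown are those with $f-4\le s\le e-5$. For each such $s$ we have $s\in\{f-4,f-3\}$, so Step~1 and (C4) determine $b_s$ modulo $P^\bs_s$. Also $a_s\in\Gamma_s$, so (P) applies. After these choices, $F^\sigma_{e,f}(a)$ is known.

\emph{Step 4: the index $i$ and the digits $f-L$ and $f$.} Let $j'=j$ if $f=e$, and let $j'=K_f$ if $f<e$. In either case $i\le j'$, and
\[
a_{f-L}\in T^\sigma_{f,j'},\qquad
a_f\equiv\varphi^\sigma_f(a_{f-L})+F^\sigma_{e,f}(a)\pmod{p^\sigma_{f,j'}}.
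\]
Apply Lemma~\ref{lem:clock} with $j'$ in place of $j$ and with
\[
(z,z',u,u')=(a_{f-L},\,b_{f-L},\,a_f\bmod M_f,\,b_f).
\]
The values $w,w'$ come from~\eqref{eq:digit}, while $c=F^\sigma_{e,f}(a)$ and $c'=F^\bs_{f,f}(b)$ are known. There are at most $6R^2$ choices.

\emph{Step 5: the remaining digits $f-4\le s<f$.} Take these in increasing order. All lower digits are known, so (C4) determines $b_s$ modulo $P^\bs_s$. The digit $a_s$ satisfies (C3) or (C4), so (P) or (L) applies.

We have now determined $b$, and hence $a$, using (P) fewer than $L$ times.
\end{proof}

\begin{claim}[Distant scales]\label{cl:far}
For each $e\ge e_0$, the following holds with probability at least $1-W_e^{-1}$. For all $n$, $\sigma$ and $j$, there are fewer than $4t$ integers $b\in\bigcup_{f\le e-5}\bigcup_iS^\bs_{f,i}$ with $n-b\in S^\sigma_{e,j}$.
\end{claim}
\begin{proof}
Write $W=W_e$, and condition on all the polynomials $F^\bs_{f,s}$ with $f\le e-5$. Fix $\sigma$, $j$ and $n<6N_{e+1}$. Call an element $b$ of the above union a \emph{candidate} if $a=n-b$ lies in the range of $(e,j)$ and satisfies (C1)--(C3). The set of candidates is fixed by our conditioning.

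We count the candidates in a given $S^\bs_{f,i}$ by choosing their digits in increasing order, so that the carries are always known. The digits $f-L$ and $e-L$ each have at most $W^{2\gamma+o(1)}\le W^{1/20+o(1)}$ possible values. The top digit $b_f$ lies in a known class modulo $p^\bs_{f,i}$, so it has at most $3m_{f,i+1}/p^\bs_{f,i}\le9R^2W$ values. For every other $s<f$, either (L) or (P) applies, and (P) is needed at most $2L$ times. There are $W^{o(1)}$ scales $(f,i)$. In total, there are at most $W^{1.2}$ candidates.

Call a candidate \emph{successful} if $n-b\in S^\sigma_{e,j}$, and suppose that $4t$ candidates are successful. Since $0<b<3N_{e-4}$, the number $\lfloor(n-b)/N_{e-4}\rfloor$ takes at most four values. So $t$ of the integers $a=n-b$ agree in all their digits from $e-4$ upwards.

For each $s\in\{e-2,e-1\}$, these $t$ integers have distinct inputs to $F^\sigma_{e,s}$. Indeed, two with the same input can differ only in digit $s-L$. By (C4) and~\eqref{eq:iso} they agree in that digit modulo $P^\bs_{s-L}$, and by (C1) they agree modulo $P^\sigma_{s-L}$. So they are equal.

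Now take any $t$ candidates for which the integers $n-b$ have distinct inputs to both polynomials. The probability that they all satisfy (C4) at the digits $e-2$ and $e-1$ is $(P^\sigma_{e-2}P^\sigma_{e-1})^{-t}\le W^{-1.9t}$. Hence $4t$ candidates are successful with probability at most
\[
W^{1.2t}W^{-1.9t}\le W^{-7/\delta}.
\]
By~\eqref{eq:size}, there are at most $12K_eN_{e+1}\le W^{3/\delta}$ triples $(n,\sigma,j)$. The claim follows from a union bound.
\end{proof}

If the conclusion of Claim~\ref{cl:far} holds for every $e$, then for all $n$,
\begin{equation}\label{eq:total}
r_{U^{(1)},U^{(2)}}(n)\le6\bigl(4t+30\cdot4^{L+5}C_0^LR^2\bigr)=\exp\bigl(O(\eps^{-1}\log\eps^{-1})\bigr).
\end{equation}

\subsection{Balance}
Put $H_e=N_{e-L+1}$. An \emph{$e$-block} is an interval of the form $[hH_e,(h+1)H_e)$.

\begin{claim}\label{cl:balance}
There is an absolute constant $\kappa_0\in\N$ such that, for each $e\ge e_0$, the following holds with probability at least $1-W_e^{-1}$. For all $\sigma$ and $j$ and every $e$-block $I$, we have $|S^\sigma_{e,j}\cap I|\le\kappa_0|S^\bs_{e,j}\cap I|$.
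\end{claim}
\begin{proof}
Write $W=W_e$. Fix $\sigma$, $j$, and digits $x_{e-L-4},\dots,x_e$ that are consistent with (C1)--(C3) and with the range of $(e,j)$. Let $Z$ be the number of ways of choosing the lower digits so that $x\in S^\sigma_{e,j}$.

Exactly $\prod_{s<e-L-4}P^\bs_s$ strings of lower digits satisfy (C1). Distinct strings give distinct inputs to each of the five polynomials in (C4). So $Z$ is a sum of $t$-wise independent indicators, with mean
\[
\mu^\sigma=\frac{\prod_{s<e-L-4}P^\bs_s}{p^\sigma_{e,j}\prod_{s=e-4}^{e-1}P^\sigma_s}.
\]
By~\eqref{eq:size} and $\gamma/\delta>20$, the numerator is at least $W^{19}$. The denominator is at most $W^{5+o(1)}$, so $\mu^\sigma\ge W$. By Lemma~\ref{lem:moment}, we have $\mu^\sigma/2\le Z\le3\mu^\sigma/2$ except with probability $O_t(W^{-5/\delta})$. There are at most $6K_eN_{e+1}\le W^{3/\delta}$ choices of the fixed data. So with probability at least $1-W^{-1}$, these bounds hold for all of them.

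An $e$-block $I$ specifies exactly the digits above $e-L$. If these violate (C3) or put $I$ outside the range, then $I$ misses both sets. Otherwise, sum over the digits $e-L-4,\dots,e-L$. This shows that $|S^\sigma_{e,j}\cap I|$ is within a factor of $2$ of
\[
\frac{P^\sigma_{e-L}\,g^\bs_{e,j}}{g^\sigma_{e,j}}\cdot
\frac{\prod_{s<e-L}P^\bs_s}{p^\sigma_{e,j}\prod_{s=e-4}^{e-1}P^\sigma_s},
\]
where we have used~\eqref{eq:tile}. The ratios $g^\sigma_{e,j}/g^\bs_{e,j}$ and $p^\sigma_{e,j}/p^\bs_{e,j}$ lie between $1/9$ and $9$. Together with~\eqref{eq:ratio}, this shows that exchanging the colours changes the last display by at most an absolute constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Since $e_0$ is large, $\sum_{e\ge e_0}2W_e^{-1}<1$. We may therefore fix polynomials for which the conclusions of Claims~\ref{cl:far} and~\ref{cl:balance} hold for every $e$. Completeness follows from Claim~\ref{cl:cover}, and soundness from~\eqref{eq:total}.

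For balance, partition $[1,N_{e_0})$ into singletons, which miss both colours. For each $e\ge e_0$, partition $[N_e,N_{e+1})$ into $e$-blocks. By~\eqref{eq:size}, each such block $I$ has length
\[
H_e=N_e^{(1+\delta)\gamma+o(1)}\le N_e^{\eps/3}\le(\min I)^{\eps/3}.
\]
It meets only the ranges of scales $(f,i)$ with $f\in\{e-1,e\}$, and for both values of $f$ it is a union of $f$-blocks. As every integer lies in at most two ranges,
\[
|U^\sigma\cap I|\le\sum_{(f,i)}|S^\sigma_{f,i}\cap I|
\le\kappa_0\sum_{(f,i)}|S^\bs_{f,i}\cap I|
\le2\kappa_0|U^\bs\cap I|.
\]
So we may take $\kappa=2\kappa_0$.
\end{proof}

\section{From Panchromatic Bases to Close Additive Complements}\label{sec:app}

It remains to turn comparable numbers of elements into equal ones. We do this by dilating both sets and using the space that is created.

\begin{theorem}\label{thm:compose}
Let $\kappa\in\N$. If there is a $(C,\kappa,\eta)$-panchromatic basis, then there are infinite sets $A,B\subset\N$ such that $r_{A,B}(n)\ge1$ for all large $n$, and for all $n$,
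\[
r_{A,B}(n)\le\kappa^4C
\qquad\text{and}\qquad
|a_n-b_n|\le\kappa^2\min(a_n,b_n)^\eta.
\]
\end{theorem}
\begin{proof}
Let $U^{(1)},U^{(2)}$ be the basis, and put $E=\{0,\dots,\kappa-1\}$. We write $q\cdot Y=\{qy:y\in Y\}$ and $Y^*=\kappa^2\cdot Y+[0,\kappa^2)$. Start with
\[
A_0=\kappa^2\cdot U^{(1)}+E,\qquad B_0=\kappa^2\cdot U^{(2)}+\kappa\cdot E.
\]
Since $E+\kappa\cdot E=[0,\kappa^2)$, the sumset $A_0+B_0$ contains all large integers.

Let $I$ be an interval of the partition, and let $u_\sigma=|U^\sigma\cap I|$. The interval $I^*$ contains $\kappa u_1$ elements of $A_0$ and $\kappa u_2$ elements of $B_0$. It contains $\kappa^2u_\sigma\ge\kappa u_\bs$ elements of $(U^\sigma)^*$. We can therefore enlarge the set with fewer elements in $I^*$, staying inside its own $(U^\sigma)^*$, until the two counts agree. Doing so for every $I$ gives sets with
\[
A_0\subset A\subset(U^{(1)})^*,\qquad B_0\subset B\subset(U^{(2)})^*.
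\]

Each of the $\kappa^4$ pairs of residues modulo $\kappa^2$ contributes at most $C$ to $r_{A,B}(n)$. The intervals $I^*$ partition $[\kappa^2,\infty)$, and each contains equally many elements of $A$ and $B$. So both sets are infinite, and $a_n$ and $b_n$ always lie in the same $I^*$. Its length is at most $\kappa^2(\min I)^\eta\le\kappa^2\min(a_n,b_n)^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:compose} to the basis from Theorem~\ref{thm:basis}, with $\eta=\eps/3$. This gives the bounds on $r_{A,B}$. It also gives $a_n/b_n\to1$, so Conjecture~\ref{conj:ES} fails.

All but $O_\eps(1)$ of the positive integers below $\min(a_n,b_n)$ have the form $a_i+b_j$ with $i,j<n$. Hence $\min(a_n,b_n)\le n^2+O_\eps(1)$. It follows that $|a_n-b_n|=O(n^{2\eps/3})$ for large $n$, and this is eventually at most $n^\eps$.
\end{proof}

\section{Open Problems}\label{sec:open}

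\subsection*{Smaller Perturbations}
Can $r_{A,B}$ be bounded when $|a_n-b_n|\le n^{o(1)}$? In our construction, each of the roughly $L$ digits shared by the two colours costs a constant factor, and $L$ grows as $\eps$ decreases. It is natural to ask first whether the bound in Theorem~\ref{thm:main} can be made independent of $\eps$.

\subsection*{More Colours}
Are there sets $A_1,\dots,A_h$, pairwise as close as in Theorem~\ref{thm:main}, such that every large integer has at least one and at most $O_{h,\eps}(1)$ representations in $A_1+\dots+A_h$? Our method would need a substitute for Lemma~\ref{lem:curves} with $h\ge3$ summands.

\subsection*{Explicit Constructions}
The elements of $U^{(1)}$ and $U^{(2)}$ up to $x$ depend on only $O_\eps(\log x)$ random bits' worth of coefficients. Can the polynomials be chosen explicitly?

\end{document}
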